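# Unitary reduction of self-adjoint extensions without commutativity and without spectral gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pankrashkin proved that if a Weyl function has the form $M(z)=(m(z)-T)/n(z)$, then in a gap of the reference operator the associated self-adjoint extension is unitarily equivalent to a function of $T$. We remove each of the two main hypotheses. For an arbitrary Weyl function, we give a criterion for unitary reduction in terms of the ranges of the operators $M(x)$. It is necessary and sufficient in gaps, and it remains sufficient on Borel sets where $M$ has a bounded vertical derivative. For Weyl functions of the special form, we determine the extension up to unitary equivalence on the whole real line, including embedded singular spectrum and multiplicities.

## 1. Setting and known results

All Hilbert spaces are separable. For a self-adjoint operator $A$, let $E_A$ be its spectral measure, let $\mu^A_f=\|E_A(\cdot)f\|^2$, and let $A_\Omega$ be the part of $A$ in $\operatorname{ran}E_A(\Omega)$. We write $\cong$ for unitary equivalence and $X_\theta$ for multiplication by the variable in $L^2(\theta)$.

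Let $S$ be a closed, densely defined symmetric operator in $\mathcal H$ with a boundary triple $(\mathcal G,\Gamma,\Gamma')$. That is, $(\Gamma,\Gamma'):\operatorname{dom}S^*\to\mathcal G\oplus\mathcal G$ is onto and
$$\langle f,S^*g\rangle-\langle S^*f,g\rangle=\langle\Gamma f,\Gamma'g\rangle-\langle\Gamma'f,\Gamma g\rangle .$$
Put $H^0=S^*|_{\ker\Gamma}$ and $H=S^*|_{\ker\Gamma'}$. For $z\notin\operatorname{spec}H^0$, the $\gamma$-field and the Weyl function are
$$\gamma(z)=(\Gamma|_{\ker(S^*-z)})^{-1},\qquad M(z)=\Gamma'\gamma(z).$$

One can always write $S=S_1\oplus L$, where $L$ is self-adjoint and $S_1$ is simple, meaning that its deficiency subspaces span its space. The operator $L$ is a common summand of $H$ and $H^0$ and does not affect $M$. **We therefore assume that $S$ is simple.** For general $S$, the results apply on every set $\Omega$ with $E_L(\Omega)=0$, in particular outside $\operatorname{spec}H^0$.

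The result we improve is the following.

**Theorem (Pankrashkin [P1, Theorem 2]).** *Suppose that*
$$M(z)=\frac{m(z)-T}{n(z)},\tag{1}$$
*where $T$ is bounded and self-adjoint and $m,n$ are scalar holomorphic functions. Let $J\subset\mathbb R\setminus\operatorname{spec}H^0$ be an open interval on which $m,n$ are holomorphic and real and $n\ne0$. Then $m$ is injective on an interval containing $J\cap m^{-1}(\operatorname{spec}T)$, and $H_J\cong m^{-1}(T_{m(J)})$.*

The related results known to me are these.

* The case of constant $n$ is due to Albeverio, Brasche, Malamud and Neidhardt [ABMN], who also studied the absolutely continuous spectrum outside gaps in that case. The correspondence of spectral types in gaps was proved in [BGP].
* Pankrashkin [P2] later found the unitary operator explicitly, and Lenz and Pankrashkin [LP] applied it to weighted networks. Both papers keep (1) and the gap. Generalization to other Weyl functions is raised as a possibility in [P2].
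* Malamud and Neidhardt [MN] treat unitary equivalence of the absolutely continuous parts for general Weyl functions.
* For holomorphic operator functions there is a theory of linearizations and their uniqueness [KMR, LMM]. It requires holomorphy across the part of the spectrum being studied.
* Simonov and Woracek [SW] computed singular multiplicities for star couplings of finitely many scalar Weyl functions.

## 2. New results

### Arbitrary Weyl functions

Let
$$\mathcal R=\Big\{x\in\mathbb R:\ \sup_{0<\varepsilon\le1}\varepsilon^{-1}\|\operatorname{Im}M(x+i\varepsilon)\|<\infty\Big\}.$$
This set contains $\mathbb R\setminus\operatorname{spec}H^0$. Its definition is the operator version of the Simon–Wolff condition [SiW], which can also hold at points of the spectrum. For $x\in\mathcal R$, the norm limit $M(x)=M(x+i0)$ exists and is self-adjoint (Lemma 5).

Let $A_1,A_2$ be self-adjoint in $\mathcal K_1,\mathcal K_2$. We say that a bounded operator $C:\mathcal K_1\to\mathcal K_2$ **matches $A_1$ with $A_2$** if it induces a bijection $\mathcal K_1/\operatorname{ran}A_1\to\mathcal K_2/\operatorname{ran}A_2$. Equivalently,
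$$C^{-1}(\operatorname{ran}A_2)=\operatorname{ran}A_1,\qquad \operatorname{ran}C+\operatorname{ran}A_2=\mathcal K_2 .$$
No closures are taken. A family $C(x)$, $x\in\Omega$, is **regular** if $\Omega$ is a countable union of Borel sets, on each of which $C$ is norm Hölder continuous with some exponent greater than $1/2$.

**Theorem 1.** *Let $M$ be any Weyl function, and let $B$ be any self-adjoint operator in a Hilbert space $\mathcal K$.*

*(a) Let $\Omega\subset\mathcal R$ be a Borel set. If a regular family $C(x):\mathcal K\to\mathcal G$ matches $B-x$ with $M(x)$ for every $x\in\Omega$, then $H_\Omega\cong B_\Omega$.*

*(b) Conversely, if $\Omega\subset\mathbb R\setminus\operatorname{spec}H^0$ is open and $H_\Omega\cong B_\Omega$, then such a family exists, and it can be chosen real-analytic.*

**Corollary 2.** *Let $T$ be self-adjoint in $\mathcal K$, possibly unbounded. Let $m$ be a real $C^1$ function with $m'\ne0$ on an open interval $J$, and let $\Omega\subset J\cap\mathcal R$ be Borel. If a regular family $C(x)$ matches $T-m(x)$ with $M(x)$ for all $x\in\Omega$, then*
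$$H_\Omega\cong m^{-1}(T_{m(\Omega)}).$$
*In particular, this holds if $\mathcal K=\mathcal G$ and $\operatorname{ran}M(x)=\operatorname{ran}(T-m(x))$ for all $x\in\Omega$.*

So the identity (1) can be replaced by equality of ranges at real points. The values of $M$ need not commute, and no uniformity in $x$ is required. Regularity of $C$ cannot be omitted (Example 8), although I do not claim that the exponent $1/2$ is optimal.

### The special form on the whole line

Now assume (1) only for $\operatorname{Im}z>0$, with no hypothesis on the real axis. Let $a=\min\operatorname{spec}T$ and $b=\max\operatorname{spec}T$. We assume $a<b$, since otherwise $M$ is scalar. For $t\in[a,b]$ put
$$M_t=\frac{m-t}{n},\qquad N_t=-\frac1{M_t}=\frac n{t-m}.$$
These are scalar Herglotz functions (see Section 5). Let $\nu_t$ be the Herglotz measure of $N_t$. Define the Borel set
$$\Sigma=\{x\in\mathbb R:\ m(x):=\lim_{\varepsilon\downarrow0}m(x+i\varepsilon)\text{ exists and lies in }[a,b]\}.$$
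For $x\in\Sigma$ put
$$w(x)=\nu_{m(x)}(\{x\})=\lim_{\varepsilon\downarrow0}\frac{\varepsilon\,|n(x+i\varepsilon)|}{|m(x+i\varepsilon)-m(x)|},$$
and let $\Sigma_1=\{w>0\}$ and $\Sigma_0=\{w=0\}$. For a finite measure $\theta$ on $[a,b]$ put
$$\widehat\theta(\Delta)=\int\nu_t(\Delta\cap\Sigma)\,\theta(dt).$$
Let $\tau$ be a finite scalar spectral measure of $T$, let $\tau'$ be the density of $\tau^{ac}$, and let $d_T$ be the multiplicity function of $T$.

**Theorem 3.** *The operator $H=H_\Sigma\oplus H_{\mathbb R\setminus\Sigma}$ is described as follows.*

*(a) $H_\Sigma$ has scalar spectral measure $\widehat\tau$ and multiplicity function $d_T\circ m$.*

*(b) One has $0<|n(x+i0)|<\infty$ almost everywhere on $\Sigma$, and*
$$\widehat{\tau^{ac}}(dx)=\tau'(m(x))\,|n(x+i0)|\,1_\Sigma(x)\,dx .$$
*The measure $\widehat{\tau^{sc}}$ is singular continuous. The measure $\widehat{\tau^{pp}}$ is pure point on $\Sigma_1$ and singular continuous on $\Sigma_0$.*

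*(c) Let $\Delta\subset\Sigma$ be a Borel set on which $m$ is injective. Then*
$$H_\Delta\cong(m|_\Delta)^{-1}(T_{m(\Delta)})\quad\Longleftrightarrow\quad E_T\big(m(\Delta\cap\Sigma_0)\big)=0 .$$
*The set $\Sigma_1$ is a countable disjoint union of Borel sets $\Delta_k$ on which $m$ is injective. Hence $H_{\Sigma_1}\cong\bigoplus_k(m|_{\Delta_k})^{-1}(T_{m(\Delta_k)})$.*

*(d) Let $\sigma$ be the restriction of the singular part $\nu_a^s$ to $\mathbb R\setminus\Sigma$. Then*
$$\begin{aligned}H_{\mathbb R\setminus\Sigma}\cong{}&(X_\sigma\otimes I_{\mathcal G})\oplus(X_{\nu_a^{ac}+\nu_b^{ac}}\otimes I_{\operatorname{ran}E_T((a,b))})\\&\oplus(X_{\nu_a^{ac}}\otimes I_{\ker(T-a)})\oplus(X_{\nu_b^{ac}}\otimes I_{\ker(T-b)}).\end{aligned}$$
*Moreover, $|n(x+i\varepsilon)|\to\infty$ as $\varepsilon\downarrow0$ for $\sigma$-almost every $x$.*

In Pankrashkin's setting only the part on $\Sigma_1$ is present. Outside gaps, spectral types can change. For example, let $n=1$ and $T=\operatorname{diag}(0,1)$, and let $m$ be the Weyl–Titchmarsh function of a half-line Schrödinger operator whose Neumann realization has singular continuous spectrum. Then $H$ has singular continuous spectrum, although $T$ is a matrix.

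Section 6 applies the results to two families of metric graphs.

## 3. Standard facts

**Boundary triples** [DM, BGP]. The operator $\gamma(z)$ is bounded and bounded below, $M(\bar z)=M(z)^*$, and
$$\begin{gathered}M(z)-M(\zeta)^*=(z-\bar\zeta)\gamma(\zeta)^*\gamma(z),\qquad \gamma(\bar z)^*=\Gamma'(H^0-z)^{-1},\\ \gamma(z)=(H^0-\zeta)(H^0-z)^{-1}\gamma(\zeta).\end{gathered}\tag{2}$$
The triple $(\mathcal G,-\Gamma',\Gamma)$ has reference operator $H$ and Weyl function $N=-M^{-1}$. Let $K:\mathcal G\to\mathcal H$ be the value of its $\gamma$-field at $i$. Applying (2) to this triple gives
$$\operatorname{Im}\langle g,N(z)g\rangle=\operatorname{Im}z\,\|(H-i)(H-z)^{-1}Kg\|^2.\tag{3}$$
Since $S$ is simple,
$$\text{the vectors }E_H(\Delta)Kg\quad(\Delta\text{ Borel},\ g\in\mathcal G)\quad\text{span a dense subspace of }\mathcal H.\tag{4}$$

**Herglotz functions.** A holomorphic map $F$ of the upper half-plane into itself has a unique representation
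$$\operatorname{Im}F(z)=\beta\operatorname{Im}z+\int\frac{\operatorname{Im}z}{|y-z|^2}\,\nu_F(dy),\qquad\beta\ge0.$$
The limit $F(x+i0)$ is finite and nonzero almost everywhere, and $\nu_F^{ac}=\pi^{-1}\operatorname{Im}F(x+i0)\,dx$. Also $\nu_F(\{x\})=\lim\varepsilon|F(x+i\varepsilon)|$, and $\operatorname{Im}F(x+i\varepsilon)\to\infty$ for $\nu_F^s$-almost every $x$.

**Poltoratski's theorem** [Po, JL]. Let $\mu$ be a finite positive measure and $f\in L^1(\mu)$. Then the ratio of the Cauchy transforms of $f\mu$ and $\mu$ at $x+i\varepsilon$ tends to $f(x)$ for $\mu^s$-almost every $x$.

Consequently, for Herglotz functions $F$ and $G$,
$$\lim_{\varepsilon\downarrow0}\frac{G(x+i\varepsilon)}{F(x+i\varepsilon)}=\frac{d\nu_G}{d\nu_F}(x)\in[0,\infty)\quad\text{for }\nu_F^s\text{-a.e. }x.\tag{5}$$
Here the derivative is that of the $\nu_F$-absolutely continuous part of $\nu_G$. To obtain (5), apply the theorem to the restriction of $\nu_F+\nu_G$ to a bounded open interval. Near interior points, $F$ and $G$ differ from the Cauchy transforms of their restricted measures by bounded terms. These terms are negligible where $|F|\to\infty$.

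## 4. Proof of Theorem 1

For self-adjoint $A$ and $\varepsilon>0$ put
$$|f|_{A,\varepsilon}=\varepsilon^{1/2}\|(A-i\varepsilon)^{-1}f\|.$$
For nonnegative functions of $\varepsilon$, write $p\lesssim q$ if $p\le cq+o(1)$ as $\varepsilon\downarrow0$ for some constant $c$. Write $p\approx q$ if both $p\lesssim q$ and $q\lesssim p$. Constants may depend on everything except $\varepsilon$.

For a finite measure $\mu$, with $B_r=(x-r,x+r)$, let
$$P_\mu(x,\varepsilon)=\int\frac{\varepsilon\,\mu(dy)}{(y-x)^2+\varepsilon^2}=\int_0^\infty\mu(B_r)\frac{2\varepsilon r\,dr}{(r^2+\varepsilon^2)^2}.\tag{6}$$
For fixed $r_0>0$, the range $r\ge r_0$ contributes $O(\varepsilon)$. Note that $|f|^2_{A-x,\varepsilon}=P_{\mu_f^A}(x,\varepsilon)$.

The plan is to construct a single operator $V$ with $|Vu|_{H-x,\varepsilon}\approx|u|_{B-x,\varepsilon}$ for all $x\in\Omega$. The first lemma will then force $E_H(\Omega)V$ to intertwine the spectral measures.

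**Lemma 4.** *Let $\mu,\nu$ be finite positive measures and $\Omega$ a Borel set. If $P_\mu(x,\varepsilon)\lesssim P_\nu(x,\varepsilon)$ for every $x\in\Omega$, then $\mu|_\Omega\ll\nu$.*

*Proof.* Let $Z\subset\Omega$ be Borel with $\nu(Z)=0$. By the differentiation theorem for Radon measures [Ma, Chapter 2], for $\mu$-almost every $x\in Z$,
$$\nu(B_r)/\mu(B_r)\to0\quad\text{and}\quad\liminf_{r\downarrow0}\mu(B_r)/r>0.$$
At such a point, (6) gives $\liminf P_\mu>0$ and $P_\nu/P_\mu\to0$. This contradicts the hypothesis, so $\mu(Z)=0$. ∎

**Lemma 5.** *Let $x\in\mathcal R$. The norm limit $M(x)$ exists and is self-adjoint, and*
$$|Kg|_{H-x,\varepsilon}\approx|g|_{M(x),\varepsilon}\qquad(g\in\mathcal G).$$

*Proof.* Let $z=x+i\varepsilon$ with $0<\varepsilon\le1$. By (2),
$$\gamma(z)^*\gamma(z)=\gamma(\bar z)^*\gamma(\bar z)=\varepsilon^{-1}\operatorname{Im}M(z).$$
Hence $M'(z)=\gamma(\bar z)^*\gamma(z)$ is bounded uniformly in $\varepsilon$. So $M(x)$ exists and $\|M(z)-M(x)\|\le c\varepsilon$.

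The identity $\gamma(i)=(H^0-z)(H^0-i)^{-1}\gamma(z)$ shows that $\gamma(z)$ is bounded below uniformly in $\varepsilon$. Thus
$$c^{-1}\varepsilon\le\operatorname{Im}M(z)\le c\varepsilon,\tag{7}$$
and $M(x)$ is self-adjoint.

Put $Q=M(x)+i\varepsilon$. Both $\|M(z)^{-1}\|$ and $\|Q^{-1}\|$ are $O(1/\varepsilon)$, while $\|M(z)-Q\|=O(\varepsilon)$. Therefore $M(z)^{-1}Q$ and $Q^{-1}M(z)$ are uniformly bounded, and $\|N(z)g\|$ is comparable to $\|Q^{-1}g\|$. Since $\operatorname{Im}N=N^*(\operatorname{Im}M)N$, (7) gives
$$(\operatorname{Im}\langle g,N(z)g\rangle)^{1/2}\approx|g|_{M(x),\varepsilon}.$$
By (3), the left side equals $\varepsilon^{1/2}\|Kg+(z-i)(H-z)^{-1}Kg\|\approx|Kg|_{H-x,\varepsilon}$. ∎

**Lemma 6.** *If $C$ matches $A_1$ with a bounded operator $A_2$, then $|Cu|_{A_2,\varepsilon}\approx|u|_{A_1,\varepsilon}$ for every $u$.*

*Proof.* For any self-adjoint $A$ and $v\in\operatorname{dom}A$,
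$$|Av+h|_{A,\varepsilon}\le\varepsilon^{1/2}\|v\|+\varepsilon^{-1/2}\|h\|.\tag{8}$$
Conversely, given $f$, the vectors $v=(A-i\varepsilon)^{-1}f$ and $h=-i\varepsilon v$ satisfy
$$f=Av+h,\qquad\varepsilon^{1/2}\|v\|=\varepsilon^{-1/2}\|h\|=|f|_{A,\varepsilon},\qquad\|Av\|,\|h\|\le\|f\|.\tag{9}$$

Let $A^-$ be the inverse of the part of $A$ in $(\ker A)^\perp$. It is a closed operator with domain $\operatorname{ran}A$, and $\|A^-Av\|\le\|v\|$. The closed operators $A_1^-$ and $A_2^-C$ have the same domain. By the closed graph theorem, their graph norms are equivalent.

Write $u=A_1v+h$ as in (9). Then $CA_1v=A_2g$ with $\|g\|\le c(\|u\|+\|v\|)$. Applying (8) to $Cu=A_2g+Ch$ gives
$$|Cu|_{A_2,\varepsilon}\le c|u|_{A_1,\varepsilon}+c\varepsilon^{1/2}\|u\|.$$

For the reverse inequality, write $Cu=A_2g+h$ as in (9). The bounded map $(u',g')\mapsto Cu'+A_2g'$ is onto. By the open mapping theorem, $h=Cu'+A_2g'$ with
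$$\|u'\|+\|g'\|\le c\|h\|\le c'\|u\|.$$
Then $C(u-u')=A_2(g+g')$. Hence $u-u'=A_1v$ with $\|v\|\le c(\|u\|+\|g\|)$. Now (8) gives
$$|u|_{A_1,\varepsilon}\le c|Cu|_{A_2,\varepsilon}+c\varepsilon^{1/2}\|u\|.\qquad∎$$

The next lemma constructs an operator Stieltjes integral by the dyadic method familiar from the work of Birman and Solomyak. Such integrals are also used in [P2].

**Lemma 7.** *Let $\Omega\subset\mathbb R$ be bounded. Let $Y(x):\mathcal K\to\mathcal H$, $x\in\Omega$, be norm Hölder continuous with exponent $\alpha\in(1/2,1]$. Then there is a bounded operator $V:\mathcal K\to\mathcal H$ such that*
$$|(V-Y(x))u|_{H-x,\varepsilon}\to0\qquad(x\in\Omega,\ u\in\mathcal K).$$

*Proof.* Extend $Y$ by continuity to $\overline\Omega$, affinely to the bounded complementary intervals, and by constants to the unbounded ones. The extension is $\alpha$-Hölder on $\mathbb R$.

Choose a bounded interval $I=[-R,R)$, with $R$ an integer, whose interior contains $\Omega$. Put
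$$V_k=\sum_{j:\ j2^{-k}\in I}E_H\big([j2^{-k},(j+1)2^{-k})\big)\,Y(j2^{-k}).$$
An interval $\Delta$ meets at most $2^{k+1}|\Delta|+2$ dyadic intervals of length $2^{-k-1}$. Their spectral subspaces are mutually orthogonal, so
$$\|E_H(\Delta)(V_{k+1}-V_k)\|\le c\,(2^k|\Delta|+1)^{1/2}\,2^{-k\alpha}.\tag{10}$$
Taking $\Delta=I$ shows that $V_k$ converges in norm to an operator $V$.

Now let $x\in\Omega$, and let $\Delta=(x-2^{-l},x+2^{-l})\subset I$. At most three dyadic intervals of length $2^{-l}$ meet $\Delta$, so $\|E_H(\Delta)(V_l-Y(x))\|\le c2^{-l\alpha}$. Adding (10) over $k\ge l$ gives
$$\|E_H(\Delta)(V-Y(x))\|\le c2^{-l\alpha}.$$
For $f=(V-Y(x))u$ we therefore have $\mu_f^H(B_r)=O(r^{2\alpha})=o(r)$. The claim follows from (6). ∎

### Proof of Theorem 1(a)

By taking direct sums, we may assume that $\Omega$ is bounded and that $C$ is Hölder continuous on it with exponent in $(1/2,1]$. Apply Lemma 7 to $Y(x)=KC(x)$. For $x\in\Omega$ and $u\in\mathcal K$, Lemmas 7, 5 and 6 give in turn
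$$|Vu|_{H-x,\varepsilon}\approx|KC(x)u|_{H-x,\varepsilon}\approx|C(x)u|_{M(x),\varepsilon}\approx|u|_{B-x,\varepsilon}.$$
By Lemma 4,
$$\mu^H_{Vu}|_\Omega\ \text{ and }\ \mu^B_u|_\Omega\ \text{ are equivalent for every }u\in\mathcal K.\tag{11}$$

Put $W=E_H(\Omega)V$. By (11), $\ker W=\ker E_B(\Omega)$, and $E_H(\mathbb R\setminus\Delta)WE_B(\Delta)=0$ for every Borel set $\Delta$. Using this for $\Delta$ and for its complement gives
$$E_H(\Delta)W=WE_B(\Delta).\tag{12}$$

We claim that $\operatorname{ran}W$ is dense in $\operatorname{ran}E_H(\Omega)$. Let $\Pi$ be the orthogonal projection onto $\operatorname{ran}E_H(\Omega)\ominus\overline{\operatorname{ran}W}$. By (12), $\Pi$ commutes with $E_H$. Also $\Pi V=\Pi W=0$.

Fix $g\in\mathcal G$. For each $x\in\Omega$, the matching property lets us write $g=C(x)u+M(x)h$. Then
$$\Pi Kg=\Pi(Y(x)-V)u+\Pi KM(x)h,$$
and so
$$|\Pi Kg|_{H-x,\varepsilon}\le|(Y(x)-V)u|_{H-x,\varepsilon}+|KM(x)h|_{H-x,\varepsilon}.$$
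The first term tends to zero by Lemma 7, and the second by Lemma 5 and (8). Lemma 4 with $\nu=0$ gives $\mu^H_{\Pi Kg}(\Omega)=0$, that is, $\Pi Kg=0$. By (4), $\Pi=0$.

The partial isometry in the polar decomposition of $W$ is therefore unitary from $\operatorname{ran}E_B(\Omega)$ onto $\operatorname{ran}E_H(\Omega)$. It also satisfies (12), because $W^*W$ commutes with $E_B$. Hence $H_\Omega\cong B_\Omega$. ∎

### Proof of Theorem 1(b)

Let $x\in\mathbb R\setminus\operatorname{spec}H^0$. The solutions of $(S^*-x)\phi=f$ are
$$\phi=(H^0-x)^{-1}f+\gamma(x)g,\qquad g\in\mathcal G.$$
By (2), $\Gamma'\phi=\gamma(x)^*f+M(x)g$. Thus $f\in\operatorname{ran}(H-x)$ if and only if $\gamma(x)^*f\in\operatorname{ran}M(x)$. Also $\gamma(x)^*$ is onto, because $\gamma(x)$ is bounded below. Hence
$$\gamma(x)^*\text{ matches }H-x\text{ with }M(x).\tag{13}$$

Let $U$ be a unitary operator with $UB_\Omega=H_\Omega U$. Since $\Omega$ is open, each $x\in\Omega$ lies in the resolvent sets of $B_{\mathbb R\setminus\Omega}$ and $H_{\mathbb R\setminus\Omega}$. So $UE_B(\Omega)$ matches $B-x$ with $H-x$. The real-analytic family $C(x)=\gamma(x)^*UE_B(\Omega)$ is as required. ∎

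### Proof of Corollary 2

By taking direct sums, we may assume that $\Omega$ lies in a compact subinterval of $J$. Extend $m$ from that subinterval to a bi-Lipschitz homeomorphism $\tilde m$ of $\mathbb R$, and put $B=\tilde m^{-1}(T)$.

For self-adjoint $A$, a vector $f$ lies in $\operatorname{ran}(A-x)$ exactly when $\int|y-x|^{-2}\mu_f^A(dy)<\infty$. Hence $\operatorname{ran}(B-x)=\operatorname{ran}(T-m(x))$ for $x\in\Omega$, and Theorem 1(a) applies. ∎

**Recovering Pankrashkin's theorem.** Under its hypotheses, $M'(x)=\gamma(x)^*\gamma(x)$ is positive and invertible on $J$. So $M_t'>0$ on $J$ for all $t\in[a,b]$. The set
$$I=J\cap m^{-1}([a,b])=\{x\in J:\min(M_a,M_b)\le0\le\max(M_a,M_b)\}$$
is therefore an interval. On it, $m'(x)/n(x)=M_t'(x)|_{t=m(x)}>0$. At points of $J\setminus I$ the operator $M(x)$ is invertible, so $H$ has no spectrum there. Now apply Corollary 2, with $C(x)$ the identity, on an open interval containing $I$ on which $m'\neq0$.

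**Example 8 (regularity is needed).** Let $H=-d^2/dy^2$ on $\mathbb R$. Let $\Gamma f=f|_{\mathbb Z}$, and let $\Gamma'f$ be the sequence of jumps of $f'$ at the integers. Then $J=(0,\pi^2)$ is a gap of $H^0$. Let $B=X_\theta$, where $\theta$ is singular continuous with support $\overline J$. Clearly $H_J\not\cong B_J$.

Fix $x\in J$. For each $k\in\mathbb Z$, the spectral subspaces of $B$ and $H_J$ for $\{y:2^k\le|y-x|<2^{k+1}\}$ are both zero or both infinite-dimensional. Choose a unitary $U_x$ that identifies them for every $k$. By the integral criterion above, $U_x$ maps $\operatorname{ran}(B-x)$ onto $\operatorname{ran}(H_J-x)$. By (13), $\gamma(x)^*U_x$ matches $B-x$ with $M(x)$. So matching at every point of $J$ does not suffice by itself.

## 5. Proof of Theorem 3

For $\operatorname{Im}z>0$, the operator $\operatorname{Im}M(z)$ is positive and invertible. Hence $\operatorname{Im}M_a>0$ and $\operatorname{Im}M_b>0$. We have
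$$M_t=\frac{b-t}{b-a}M_a+\frac{t-a}{b-a}M_b,\qquad\frac1n=\frac{M_a-M_b}{b-a},\qquad\frac{N_s}{N_t}=\frac{t-m}{s-m}.\tag{14}$$
So all $M_t$ and $N_t$ are Herglotz functions, and $m(z)\notin[a,b]$.

Steps 2 and 4 below extend the Aronszajn–Donoghue theorem and spectral averaging to the family $N_t$. For the classical case of constant $n$, see [SiW, GM, CP].

### Step 1: a model for $H$

By Stieltjes inversion, $t\mapsto\int\varphi\,d\nu_t$ is Borel for each $\varphi\in C_c(\mathbb R)$. So $\nu_t$ is a Borel kernel. Moreover, $\int(1+y^2)^{-1}\nu_t(dy)\le\operatorname{Im}N_t(i)$ is bounded in $t$. By Tonelli's theorem and uniqueness of the Herglotz measure,
$$\int N_t\,\theta(dt)\quad\text{has Herglotz measure}\quad\int\nu_t\,\theta(dt)\tag{15}$$
for every finite positive measure $\theta$ on $[a,b]$.

Identify $T$ with $\bigoplus_{j\ge1}X_{\tau_j}$, where $\tau_j=1_{\{d_T\ge j\}}\tau$. Put $\rho_j(dy,dt)=\nu_t(dy)\tau_j(dt)$. Let $X$ be multiplication by $y$ in $\bigoplus_jL^2(\rho_j)$, and define
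$$(\widetilde Kg)_j(y,t)=\frac{g_j(t)}{y-i}.$$

By (3), the Herglotz measure of $\langle g,Ng\rangle$ is $(1+y^2)\mu^H_{Kg}$. By (15), it is also $(1+y^2)\mu^X_{\widetilde Kg}$. Polarization gives $K^*E_H(\Delta)K=\widetilde K^*E_X(\Delta)\widetilde K$. Thus the correspondence
$$E_H(\Delta)Kg\mapsto E_X(\Delta)\widetilde Kg$$
preserves inner products.

The vectors on the left are total by (4). Those on the right are total because indicators of rectangles are total in $L^2$ of the finite measure $(1+y^2)^{-1}\rho_j$. Hence $H\cong X$.

### Step 2: on $\Sigma$, the measure $\nu_t$ is singular and carried by $\{x:m(x)=t\}$

For almost every $x$, the limits $M_a(x+i0)$ and $M_b(x+i0)$ are finite and nonzero. Suppose such an $x$ lies in $\Sigma$, and put $s=m(x)$. By (14), $1/n$ has a finite limit at $x$, so $M_s(x+i0)=0$.

Thus a convex combination of two nonzero numbers in the closed upper half-plane vanishes. It follows that $a<s<b$, and that $M_a(x+i0)$ and $M_b(x+i0)$ are real and of opposite signs. In particular,
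$$m(x)\in(a,b)\quad\text{and}\quad n(x+i0)\in\mathbb R\setminus\{0\}\qquad\text{for a.e. }x\in\Sigma.\tag{16}$$
For each $t$, the limit $N_t(x+i0)$ is therefore real almost everywhere on $\Sigma$. So $\nu_t^{ac}(\Sigma)=0$.

By (5) and (14), for $\nu_t^s$-almost every $x$, both
$$\frac{t-m}{a-m}\qquad\text{and}\qquad\frac{t-m}{b-m}$$
have finite nonnegative limits at $x$. If $x\in\Sigma$, the first excludes $a\le m(x)<t$ and the second excludes $t<m(x)\le b$. Hence $m(x)=t$.

### Step 3: proof of (a) and (c)

Step 2 gives
$$\widehat{\varphi\theta}=(\varphi\circ m)\,\widehat\theta\qquad(0\le\varphi\in L^1(\theta)).\tag{17}$$
It also shows that the restriction of $\rho_j$ to $\Sigma\times[a,b]$ is carried by the graph of $m$. Its projection to $\Sigma$ is $\widehat{\tau_j}=1_{\{d_T\circ m\ge j\}}\widehat\tau$. By Step 1,
$$H_\Sigma\cong\bigoplus_jX_{\widehat{\tau_j}},$$
which is (a).

Let $m$ be injective on the Borel set $\Delta\subset\Sigma$. By the Lusin–Souslin theorem [Ke, §15.A], the set $m(\Delta)$ and the map $\psi=(m|_\Delta)^{-1}$ are Borel. By Step 2, $\nu_t|_\Delta=w(\psi(t))\delta_{\psi(t)}$ for $t\in m(\Delta)$, and $\nu_t|_\Delta=0$ for all other $t$. Therefore
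$$\widehat{\tau_j}|_\Delta=w\cdot\psi_*(\tau_j|_{m(\Delta)}).$$
This gives $H_\Delta\cong\psi(T_{m(\Delta\cap\Sigma_1)})$ and $E_H(\Delta\cap\Sigma_0)=0$. The spectral projection of $\psi(T_{m(\Delta)})$ for the set $\Delta\cap\Sigma_0$ is $E_T(m(\Delta\cap\Sigma_0))$. The equivalence in (c) follows.

The fibre of $m|_{\Sigma_1}$ over $t$ consists of atoms of $\nu_t$, so it is countable. By the Lusin–Novikov theorem [Ke, Theorem 18.10], the domain of a Borel map with countable fibres splits into countably many Borel sets on which the map is injective. This completes (c).

### Step 4: proof of (b)

Let $\lambda=\int_a^b\nu_t\,dt$. We claim that
$$\lambda|_\Sigma=|n(x+i0)|\,1_\Sigma(x)\,dx.\tag{18}$$
By (15), $\lambda$ is the Herglotz measure of $F=n\cdot(\ell\circ m)$, where
$$\ell(\zeta)=\int_a^b\frac{dt}{t-\zeta},\qquad\zeta\notin[a,b].$$
As $\zeta\to s\in(a,b)$, the only possible limit points of $\ell(\zeta)$ are $\log\frac{b-s}{s-a}\pm i\pi$.

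So at each $x\in\Sigma$ with $m(x)\in(a,b)$, the ratio
$$\frac{N_a}{F}=\frac1{(a-m)\,\ell(m)}$$
has only nonreal limit points. By (5), these $x$ form a $\lambda^s$-null set. The points with $m(x)\in\{a,b\}$ form a $\lambda$-null set by Step 2. Thus $\lambda|_\Sigma$ is absolutely continuous. By (16), its density $\pi^{-1}\operatorname{Im}F(x+i0)$ equals $\pm n(x+i0)$. The density is nonnegative, which proves (18).

If $Z\subset[a,b]$ is a Lebesgue-null Borel set, then (16)–(18) show that $\{x\in\Sigma:m(x)\in Z\}$ is Lebesgue null. By (17), $\widehat\theta$ is therefore singular whenever $\theta$ is. Equations (17) and (18) also give the stated formula for $\widehat{\tau^{ac}}$.

Finally, Step 2 gives $\widehat\theta(\{x\})=w(x)\,\theta(\{m(x)\})$ for $x\in\Sigma$. So $\widehat{\tau^{sc}}$ has no atoms, and $\widehat{\tau^{pp}}$ has none in $\Sigma_0$. On $\Sigma_1$, the measure $\widehat{\tau^{pp}}$ is carried by countably many countable fibres. This proves (b).

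### Step 5: proof of (d)

Let $s\ne t$ be points of $[a,b]$. By (14), $N_s/N_t\to0$ at $x$ forces $m(x+i\varepsilon)\to t$, and hence $x\in\Sigma$. By (5), $d\nu_s/d\nu_t$ is therefore positive $\nu_t^s$-almost everywhere outside $\Sigma$. Exchanging $s$ and $t$, we see that the singular parts of all the $\nu_t$ are equivalent to $\sigma$ on $\mathbb R\setminus\Sigma$.

The measure $\nu_t^{ac}$ vanishes on $\Sigma$ and has density $\pi^{-1}\operatorname{Im}M_t/|M_t|^2$. By (14), it is equivalent to $\nu_a^{ac}+\nu_b^{ac}$ when $a<t<b$.

Thus, on each of the three sets $Z=\{a\}$, $(a,b)$, $\{b\}$, all the measures $\nu_t|_{\mathbb R\setminus\Sigma}$ with $t\in Z$ are equivalent to one measure $\kappa_Z$. These measures are, respectively,
$$\sigma+\nu_a^{ac},\qquad\sigma+\nu_a^{ac}+\nu_b^{ac},\qquad\sigma+\nu_b^{ac}.$$
By Tonelli's theorem, the restriction of $\rho_j$ to $(\mathbb R\setminus\Sigma)\times Z$ has the same null sets as $\kappa_Z\otimes\tau_j|_Z$. Step 1 now gives
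$$H_{\mathbb R\setminus\Sigma}\cong\bigoplus_ZX_{\kappa_Z}\otimes I_{\operatorname{ran}E_T(Z)}.$$
Separating the singular and absolutely continuous parts yields the formula in (d).

For $\sigma$-almost every $x$, both $N_a$ and $N_b$ tend to infinity. So $M_a,M_b\to0$, and $1/n\to0$ by (14). ∎

## 6. Two applications

Let $G=(\mathcal V,\mathcal E)$ be a countable simple $d$-regular graph with $d\ge2$. Define
$$(A_Gu)(v)=\frac1d\sum_{v'\sim v}u(v')\qquad\text{on }\ell^2(\mathcal V).$$
On the metric graphs below, $\operatorname{dom}S^*$ consists of the continuous functions in the direct sum of the edge spaces $H^2$. The map $\Gamma$ gives the vertex values, and $\Gamma'$ gives the sums of outgoing derivatives. This is the usual boundary triple; compare [LP, §2]. Then $H$ has Kirchhoff conditions and $H^0$ has Dirichlet conditions.

### Graphs with two arbitrary edge lengths

Form a metric graph whose vertices are the ordered pairs $(v,v')$ with $v\sim v'$. Join distinct pairs with the same first entry by an edge of length $\ell_1$. Join $(v,v')$ to $(v',v)$ by an edge of length $\ell_2$. Thus each vertex of $G$ is replaced by a complete graph. The two lengths may be incommensurable.

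Let $H$ be the Kirchhoff Laplacian. For $x=k^2>0$, put $\vartheta=k\ell_1$, $\phi=k\ell_2$ and
$$m(x)=\frac{2-d+2(d-1)\cos\vartheta}{d}\cos\phi-\frac{d+(d^2-2d+2)\cos\vartheta}{d}\tan\frac\vartheta2\,\sin\phi .$$

**Corollary 9.** *There is a locally finite set $E\subset(0,\infty)$, depending only on $d,\ell_1,\ell_2$, such that*
$$H_J\cong(m|_J)^{-1}\big((A_G)_{m(J)}\big)$$
*for every component $J$ of $(0,\infty)\setminus E$.*

*Proof.* Let $(Df)(v,v')=f(v',v)$ and $(\iota u)(v,v')=d^{-1/2}u(v)$. Then $D^2=1$, $\iota^*\iota=1$ and $\iota^*D\iota=A_G$. Solving the equation on each edge gives
$$M(x)=k\,(p+q\,\iota\iota^*+rD),$$
where
$$p=-\frac{1+(d-1)\cos\vartheta}{\sin\vartheta}-\cot\phi,\qquad q=\frac d{\sin\vartheta},\qquad r=\frac1{\sin\phi}.$$
Direct substitution gives $m=(p^2+pq-r^2)/(qr)$.

Let $E$ consist of the zeros of $\sin\vartheta$, $\sin\phi$, $p^2-r^2$ and $m'$. These functions are meromorphic in $k$. Their expansions at $k=0$ show that none vanishes identically, so $E$ is locally finite.

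Outside $E$, the operator $R=p+rD$ has inverse $(p-rD)/(p^2-r^2)$. With $Z=q\,\iota^*R^{-1}$ we have
$$M(x)=k(1+\iota Z)R,\qquad 1+Z\iota=\frac{qr}{p^2-r^2}\,(m(x)-A_G).$$
The operator $\iota$ induces a bijection between the quotients by the ranges of $1+Z\iota$ and $1+\iota Z$:

* The induced map is well defined, since $\iota(1+Z\iota)=(1+\iota Z)\iota$.
* It is onto, since $g=(1+\iota Z)g-\iota Zg$.
* It is injective. If $\iota u=(1+\iota Z)g$, then $g=\iota u'$ with $u'=u-Zg$, and so $u=(1+Z\iota)u'$.

Hence the constant family $\iota$ matches $A_G-m(x)$ with $M(x)$, and Corollary 2 applies. ∎

If $\ell_1\ne\ell_2$, then $q/r$ is not constant. Since $\iota\iota^*$ and $D$ do not commute, neither do the values of $M$. So this Weyl function is not of the form (1).

### Graphs with attached half-lines

Give the edges of $G$ length one and attach a half-line at every vertex. Let $H$ act as $-f''$ on the edges and as $-f''+Qf$ on the half-lines, with Kirchhoff conditions. Here $Q$ is any bounded real potential, the same on each half-line. Put $\mathcal D=\{\pi^2j^2:j\ge1\}$.

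**Corollary 10.** *If $A_G$ is purely absolutely continuous, as it is for $\mathbb Z^N$ and for regular trees, then $H_{\mathbb R\setminus\mathcal D}$ is purely absolutely continuous for every $Q$.*

*Proof.* Let $\psi_z$ be the Weyl solution on the half-line with $\psi_z(0)=1$, and let $s(z)=\sin\sqrt z/\sqrt z$. Then
$$M(z)=\psi_z'(0)+\frac{d\,(A_G-\cos\sqrt z)}{s(z)}.$$
This has the form (1) with $T=A_G$, $n=-s/d$ and $m=\cos\sqrt z-s\,\psi_z'(0)/d$.

The space of the simple part of $S$ reduces $H^0$ and contains every $\gamma(z)\delta_v$. Let $h$ be the Dirichlet half-line operator. The vector $E_{H^0}(\mathbb R\setminus\mathcal D)\gamma(z)\delta_v$ equals $E_h(\mathbb R\setminus\mathcal D)\psi_z$ on the half-line at $v$ and vanishes elsewhere. The Weyl solutions are total in $L^2(0,\infty)$. So the space of the simple part contains $\operatorname{ran}E_{H^0}(\mathbb R\setminus\mathcal D)$, and Theorem 3 applies on $\mathbb R\setminus\mathcal D$.

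Since $n$ is entire, part (d) gives $\sigma=0$. Parts (a), (b) and (d) then leave only absolutely continuous summands. ∎

If $Q\ge0$ vanishes on arbitrarily long intervals, then $\operatorname{spec}H^0=[0,\infty)\supset\operatorname{spec}H$. In that case no part of the spectrum of $H$ lies in a gap of $H^0$.
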